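\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}

\title{Curves that meet exactly once can touch superlinearly often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ curves in the plane such that any two have exactly one point in common, at which they cross or touch, and no three pass through the same point. Pach conjectured that only $O(n)$ pairs can touch. This is known to be true for $x$-monotone curves.

We disprove the conjecture. For every power of two $n$, we construct such a family with $\frac12n\log_2n$ touching pairs, in which each curve consists of just two $x$-monotone arcs. The graph of touching pairs can also have arbitrarily large girth and fractional chromatic number. The same holds for the disjointness graphs of polygonal chains of length $3$, any two of which meet at most once. This answers a question of Pach, Tardos, and T\'oth.
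\end{abstract}

\section{Introduction}

Many facts about straight lines depend only on the property that two lines meet once. It is natural to ask which of them survive for arbitrary curves with this property. We study two questions of this kind, one about touching pairs and one about disjoint pairs. A single construction settles both.
\smallskip

By a \emph{curve} we mean a simple arc in the plane. It is \emph{$x$-monotone} if no vertical line meets it twice. Two curves \emph{touch} at a common interior point if they do not cross there. A family of curves is \emph{precisely $1$-intersecting} if any two members have exactly one common point, this point is interior to both, and it lies on no third member. The \emph{tangency graph} of the family has the curves as vertices and the touching pairs as edges. The following conjecture is due to Pach; see \cite{GHK18,AK24,AK26}.
\medskip

\noindent{\bf Tangency Conjecture.} \emph{Every precisely $1$-intersecting family of $n$ curves has $O(n)$ touching pairs.}
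\medskip

Gy\"orgyi, Hujter, and Kisfaludi-Bak~\cite{GHK18} verified the conjecture when the endpoints of the curves lie in a bounded number of faces of the arrangement. Ackerman and Keszegh~\cite{AK24} proved it for $x$-monotone curves. The analogous linear bound for pairwise intersecting pseudo-circles was established by Agarwal \emph{et al.}~\cite{ANP04}. In the general case, an upper bound of $O(n^{7/4})$ follows from the work of Keszegh and P\'alv\"olgyi~\cite{KP23}; see~\cite{AK26} for more recent work on upper bounds. As far as we know, no superlinear example has been found before.

Our main result is that the conjecture fails as soon as each curve is allowed to turn back once.
\medskip

\noindent{\bf Theorem 1.} \emph{For every $L\ge1$, there is a precisely $1$-intersecting family of $n=2^L$ curves whose tangency graph is the $L$-dimensional cube. In particular, it has $\frac12n\log_2n$ touching pairs. Each of the curves is the union of two $x$-monotone arcs.}
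\medskip

We found this example while studying a coloring problem. The \emph{disjointness graph} of a family of curves joins two members if they do not meet. For $x$-monotone curves, the chromatic number of this graph is at most the fourth power of its clique number~\cite{LMPT94,PaT20}. No bound of this type holds for \emph{polygonal $k$-chains}, that is, for curves made of $k$ segments, once $k\ge2$. This was shown by Pach, Tardos, and T\'oth~\cite{PTT21}, who also constructed $3$-chains whose disjointness graphs have arbitrarily large girth and chromatic number.

In the examples of~\cite{PTT21}, some pairs of chains meet twice. Call an arrangement \emph{single-crossing} if any two of its curves are either disjoint or have one common point, where they properly cross. M\"utze, Walczak, and Wiechert~\cite{MWW18} represented the shift graphs as disjointness graphs of single-crossing chains. Shift graphs are triangle-free and have unbounded chromatic number, but they contain many $4$-cycles and their fractional chromatic number is less than $4$.

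Pach, Tardos, and T\'oth asked whether their theorem on large girth remains true for single-crossing chains \cite[Remark C]{PTT21}. They also asked whether $3$-chains, with no restriction on the crossings, can give large girth and large \emph{fractional} chromatic number \cite[Remark D]{PTT21}. We show that all of these requirements can be met at once.
\medskip

\noindent{\bf Theorem 2.} \emph{For every $g\ge 4$, there is a constant $C_g$ such that the following holds for infinitely many $n$. There is a single-crossing arrangement of $n$ non-selfintersecting polygonal $3$-chains whose disjointness graph has girth at least $g$ and independence number at most}
$$C_g\,\frac{n(\log\log n)^2}{\log n}.$$

The fractional chromatic number of these graphs, and hence their chromatic number, is at least $\log n/(C_g(\log\log n)^2)$.

The Tangency Conjecture would have implied that the tangency graphs in question can be colored with a bounded number of colors. Even this consequence is false, and it stays false if short cycles are excluded.
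\medskip

\noindent{\bf Theorem 3.} \emph{The graphs in Theorem~2 can be chosen so that they are also tangency graphs of precisely $1$-intersecting families of curves, each curve being the union of two $x$-monotone arcs.}
\medskip

It has long been known that there can be order $n\log n$ touching pairs among $n$ two-way infinite $x$-monotone curves, any two of which meet \emph{at most} once. This goes back to the work of Pach and Sharir~\cite{PS91} on vertical visibility, and the long sides of our chains form an arrangement of this kind. The difficulty lies in the many pairs that do not meet at all. We attach to each curve a hook that crosses exactly the curves it still has to meet. Nested curves with two ways of meeting also occur in the representations of shift graphs in \cite{MWW18,PTT21}. The new point is to use the slopes and the sizes of the hooks on many scales, matched against each other.
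\smallskip

Section~2 describes the chains. In Section~3, we turn their disjoint pairs into touching pairs and deduce Theorem~1. Theorems~2 and~3 are proved in Section~4. The last section lists some problems that we could not solve.

\section{Nested hooks}

We first define the graphs that will be represented. Let $B\ge2$ be even, let $L\ge1$, and put $V=\{0,1,\dots,B^L-1\}$. For $0\le m\le L$, cut $V$ into intervals of length $B^m$, and call them \emph{$m$-blocks}.

A \emph{labeling} $w$ assigns to every $i\in V$ a word $w_1(i)w_2(i)\dots w_L(i)$ over the alphabet $\{0,\dots,B-1\}$, subject to the following rule.
\begin{quote}
\emph{For every $m$, two distinct elements of the same $m$-block never agree in all of their first $m$ letters.}
\end{quote}
Two letters of the form $2c$ and $2c+1$ are called \emph{twins}. For distinct $i,j\in V$, let $\mu(i,j)$ be the first position at which their words differ. Let $M(i,j)$ be the smallest $m$ for which $i$ and $j$ belong to the same $m$-block. The rule says that
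$$\mu(i,j)\le M(i,j).$$

Define a graph $G_w$ on $V$ as follows. Two vertices $i<j$ are adjacent if and only if $\mu(i,j)=M(i,j)$ and, with $m$ denoting this common value, the letters $w_m(i)$ and $w_m(j)$ are twins satisfying $w_m(i)<w_m(j)$. We call $m$ the \emph{level} of the edge.
\medskip

\noindent{\bf Lemma 4.} \emph{For every labeling $w$, there is a single-crossing arrangement of non-selfintersecting polygonal $3$-chains $Z_i$ $(i\in V)$ whose disjointness graph is $G_w$.}
\medskip

\textbf{Proof.}
Keep $B$, $L$, and $w$ fixed, and let $T$ be sufficiently large. In this section and the next, the asymptotic notation refers to $T\to\infty$, and $a\ll b$ means that $a/b\to0$.

Write $i=\sum_{m=1}^La_m(i)B^{m-1}$ in base $B$, and write $w_m(i)=2c_m(i)+e_m(i)$ with $e_m(i)\in\{0,1\}$. Assign to $i$ the \emph{size} $\eta_i$ and the \emph{slope} $\theta_i$ given by
$$\eta_i=\exp\Bigl(-\sum_{m=1}^La_m(i)\,T^{4m-2}\Bigr),\qquad
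\theta_i=\sum_{m=1}^L\Bigl(c_m(i)\exp(-T^{4m-3})+e_m(i)\exp(-T^{4m})\Bigr).$$
We have $0\le\theta_i\le1/2$. Let $i<j$, $M=M(i,j)$, and $\mu=\mu(i,j)$. Looking at the leading terms of the differences, we obtain the following two properties.
\smallskip

(i)\,\, \emph{We have $\ln(\eta_i/\eta_j)=\Theta(T^{4M-2})$. In particular, $\eta_j\ll\eta_i$.}
\smallskip

(ii)\, \emph{The sign of $\theta_j-\theta_i$ is that of $w_\mu(j)-w_\mu(i)$. Its absolute value is $\Theta(\exp(-T^{4\mu}))$ if these two letters are twins, and $\Theta(\exp(-T^{4\mu-3}))$ otherwise.}
\smallskip

Recall that $\mu\le M$. If the two letters are twins and $\mu=M$, then (i) and (ii) give $|\theta_j-\theta_i|\ll\eta_j/\eta_i$. In all other cases, they give $|\theta_j-\theta_i|\gg\eta_j/\eta_i$. Therefore, $\theta_j-\theta_i$ is equal to neither $0$ nor $\eta_j/\eta_i$, and
\begin{equation}\label{window}
ij\in E(G_w)\quad\Longleftrightarrow\quad 0<\theta_j-\theta_i<\eta_j/\eta_i .
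\end{equation}

Next, we define the chains. Put $h_i(x)=\theta_ix-\eta_i$. Choose a number $X>\exp(T^{4L})$ that exceeds the $x$-coordinates of all intersection points of the lines $y=h_i(x)$. Let $Z_i$ be the chain $u_ip_iq_ir_i$, where
$$u_i=(\eta_i,\ \theta_i\eta_i),\quad p_i=(-\eta_i,\ \eta_i),\quad q_i=(-\eta_i,\ h_i(-\eta_i)),\quad r_i=(X,\ h_i(X)).$$
We call $u_ip_iq_i$ the \emph{hook} of $Z_i$, and $q_ir_i$ its \emph{long side}. Thus, $Z_i$ starts to the right of the origin, goes around it counterclockwise, and leaves to the right, passing below its own starting point. It does not intersect itself.

Let $Q_i$ be the interior of the trapezoid with vertices $u_i$, $p_i$, $q_i$, and $(\eta_i,h_i(\eta_i))$. For $|x|\le\eta_i/4$, the segment $p_iu_i$ has height at least $3\eta_i/8$, and $h_i(x)\le-7\eta_i/8$. This yields a third property.
\smallskip

(iii) \emph{The region $Q_i$ is disjoint from $Z_i$ and contains the square $|x|,|y|\le\eta_i/4$.}
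\smallskip

Now let $i<j$. The hook of $Z_j$ lies in the square $|x|,|y|\le2\eta_j$. By (i) and (iii), it is contained in $Q_i$, so it does not meet $Z_i$. The long side of $Z_j$ starts in $Q_i$ and runs to the right, so it does not meet $p_iq_i$. There are only two ways in which it can meet $Z_i$.
\begin{itemize}
\item It starts above the long side of $Z_i$. By the choice of $X$, it crosses this side if and only if $\theta_j-\theta_i<0$.
\item It starts below $p_iu_i$. Hence, it crosses this segment if and only if it passes above $u_i$. This means that $\theta_j\eta_i-\eta_j>\theta_i\eta_i$, that is, $\theta_j-\theta_i>\eta_j/\eta_i$.
\end{itemize}
These two events exclude each other, and each produces a single proper crossing, in the interior of both segments involved. By~(\ref{window}), neither of them occurs precisely when $ij\in E(G_w)$. \hfill $\Box$

\section{Empty corridors---Proof of Theorem~1}

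We keep the notation of the previous section. The next lemma says that any two disjoint chains can see each other vertically somewhere.
\medskip

\noindent{\bf Lemma 5.} \emph{Let $ij$ be an edge of $G_w$ of level $m$, with $i<j$, and let
$$\xi=\eta_i\exp(T^{4m-1}).$$
Then the closed vertical segment $I$ from $(\xi,h_i(\xi))$ to $(\xi,h_j(\xi))$ meets no chain $Z_k$ with $k\ne i,j$.}
\medskip

\textbf{Proof.}
We have $\eta_j<\eta_i\ll\xi<X$. Thus, the endpoints of $I$ lie on the long sides of $Z_i$ and $Z_j$, and $I$ is contained in the square $|x|,|y|\le\xi$. Since $\theta_j>\theta_i$, the upper endpoint is the one on $Z_j$. Let $\beta$ be the $m$-block containing $i$ and $j$, and let $k\ne i,j$.
\smallskip

{\bf Case A:} \emph{$k$ precedes the block $\beta$.}

Then $M(k,i)\ge m+1$, and (i) gives $\ln(\eta_k/\eta_i)=\Omega(T^{4m+2})$. Hence, $\xi\ll\eta_k$. By (iii), the segment $I$ lies in $Q_k$, so it is disjoint from $Z_k$.
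\smallskip

From now on, assume that $k$ belongs to $\beta$ or comes after it. By (i), we have
\begin{equation}\label{sizes}
\eta_i,\ \eta_j,\ \eta_k\ \le\ \eta_i\exp(O(T^{4m-2}))\ \ll\ \xi .
\end{equation}
In particular, the hook of $Z_k$ lies to the left of $I$. It remains to show that $h_k(\xi)\notin[h_i(\xi),h_j(\xi)]$.
\smallskip

{\bf Case B:} \emph{The first $m$ letters of $k$ agree with neither those of $i$ nor those of $j$.}

The words of $i$ and $j$ share their first $m-1$ letters, and their $m$-th letters are twins. So either the word of $k$ first differs from both at the same position $\mu<m$, or it first differs from both at position $m$, where its letter belongs to another pair of twins. In either situation, (ii) shows that $\theta_k-\theta_i$ and $\theta_k-\theta_j$ have the same sign and have absolute value $\Omega(\exp(-T^{4m-3}))$. After multiplication by $\xi$, both absolute values are at least $\eta_i\exp(T^{4m-1}/2)$. By~(\ref{sizes}), the first term dominates in each of the expressions
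$$h_k(\xi)-h_i(\xi)=(\theta_k-\theta_i)\xi+(\eta_i-\eta_k),\qquad
h_k(\xi)-h_j(\xi)=(\theta_k-\theta_j)\xi+(\eta_j-\eta_k).$$
Therefore, these two differences are nonzero and have the same sign.
\smallskip

{\bf Case C:} \emph{The first $m$ letters of $k$ agree with those of $i$ or with those of $j$.}

By the rule for labelings, $k\notin\beta$. Hence, $k>j$ and $\eta_k\ll\eta_j$. By (ii), we have $|\theta_k-\theta_j|=O(\exp(-T^{4m}))$, and by (i), we have $\xi=\eta_j\exp(O(T^{4m-1}))$. It follows that $|\theta_k-\theta_j|\,\xi\ll\eta_j$, so
$$h_k(\xi)-h_j(\xi)=(\theta_k-\theta_j)\xi+\eta_j-\eta_k>0.$$
The long side of $Z_k$ passes above $I$. \hfill $\Box$
\medskip

\noindent{\bf Lemma 6.} \emph{For every labeling $w$, the graph $G_w$ is the tangency graph of a precisely $1$-intersecting family of curves, each of which is the union of two $x$-monotone arcs.}
\medskip

\textbf{Proof.}
Fix a value of $T$ for which Lemmas~4 and~5 hold. Disjointness, proper crossings in the interiors of segments, and the conclusion of Lemma~5 all persist under small perturbations. Perturb the vertices of the chains so that no side is vertical and no three chains have a common point. Each chain then consists of two $x$-monotone arcs, which meet at its leftmost vertex. Move the vertical segments of Lemma~5 slightly, so that their $x$-coordinates are distinct and they still join the two long sides without meeting any other chain.

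Take an edge $ij$ of $G_w$ with $i<j$, and let $I$ be its vertical segment. Choose a short piece of the long side of $Z_i$ around the lower endpoint of $I$. Replace this piece by the two segments that connect its ends to the upper endpoint of $I$. If the piece is short enough, the resulting spike meets $Z_j$ only at its top, where it touches $Z_j$ from below. Moreover, neither the spike nor the removed piece meets any other chain. The modified long side is still $x$-monotone.

Do this for all edges, choosing the pieces so short that the spikes have pairwise disjoint projections to the $x$-axis. No crossing has been created or destroyed. Every pair that was disjoint now touches at exactly one point, and this point lies on no third curve. \hfill $\Box$
\medskip

To prove Theorem~1, let $B=2$, and let $w_m(i)=a_m(i)$ be the $m$-th least significant binary digit of $i$. The elements of an $m$-block are distinguished by their $m$ least significant digits, so this is a labeling.

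Here $\mu(i,j)$ is the lowest and $M(i,j)$ is the highest position at which the binary expansions of $i$ and $j$ differ. These are equal if and only if the expansions differ in a single digit. In that case, for $i<j$, this digit is $0$ in $i$ and $1$ in $j$, so the two letters are twins in the required order. Hence, $G_w$ is the $L$-dimensional cube, which has $L2^{L-1}=\frac12n\log_2n$ edges. Now apply Lemma~6. \hfill $\Box$

\section{Random labelings---Proof of Theorems~2 and~3}

We choose the letters at random, one position at a time. Exposing random digits in turn and taking a union bound over vertex sets is the method used by Chen, Pach, Szegedy, and Tardos~\cite{CPST09} for Delaunay graphs with respect to rectangles. Short cycles will be removed by Erd\H os's deletion argument~\cite{E59}.

Fix $g$, let $L$ be large, and put $B=2L^g$ and $N=B^L$. In this section, asymptotic statements refer to $L\to\infty$.

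The labeling is generated in $L$ rounds. Suppose that the first $m-1$ letters have been chosen in accordance with the rule. Then each word of length $m-1$ occurs exactly once in every $(m-1)$-block, and hence exactly $B$ times in every $m$-block. A \emph{group} consists of the $B$ vertices of an $m$-block that share their first $m-1$ letters. There are $N/B$ groups. In round $m$, the $B$ letters are distributed among the members of each group by a uniformly random bijection, independently for different groups. This maintains the rule.

In each group, the pairs that receive twin letters form a uniformly random perfect matching. Given this matching, each pair becomes an edge with probability $1/2$, independently, according to which member receives the smaller letter. The edges obtained in this way are exactly the edges of $G_w$ of level $m$. In particular, the edges of each level form a matching.
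\medskip

\noindent{\bf Lemma 7.} \emph{The expected number of cycles of length less than $g$ in $G_w$ is $o(N)$.}
\medskip

\textbf{Proof.}
Consider the cycles $v_1\dots v_t$ of a given length $t<g$ whose highest edge level is $m$. We may assume that the edge $v_tv_1$ has level $m$. Condition on the first $m-1$ rounds. Any $s<g$ prescribed disjoint pairs are all matched in round $m$ with probability at most $(B-2g)^{-s}\le(2/B)^s$.

There are $N$ choices for $v_1$. Each of the next $t-1$ steps either follows an edge of lower level, which can be chosen in at most $L$ ways, or goes to another member of the current group. In the latter case, there are fewer than $B$ choices, and the pair has to be matched, which contributes a factor of $2/B$ to the bound on the probability. The closing pair $v_tv_1$ contributes one more factor of $2/B$. Thus, the expected number of these cycles is at most $N(L+2)^{t-1}\cdot2/B$.

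Summing over $m\le L$ and $t<g$, we obtain at most
$$N\cdot Lg\,(L+2)^{g-2}/L^g=o(N).\eqno\Box$$

\noindent{\bf Lemma 8.} \emph{With probability tending to $1$, the graph $G_w$ has no independent set of size $\lceil200N\ln L/L\rceil$.}
\medskip

\textbf{Proof.}
Fix a set $S\subseteq V$ of this size, and write $|S|=\delta N$. Condition on the first $m-1$ rounds, and consider a group of round $m$ that contains $s\ge4$ elements of $S$.

Repeat the following step $\lceil s/4\rceil$ times. Pick an element of $S$ in the group whose partner is not yet known, and reveal its partner and whether the two form an edge. Before each step, more than $s/2$ elements of $S$ in the group are still unmatched. So the step produces an edge inside $S$ with conditional probability at least
$$\frac12\cdot\frac{s/2-1}{B}\ge\frac{s}{8B}.$$
Hence, the probability that the group contributes no edge inside $S$ is at most $\exp(-s^2/(32B))$.

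Since $\delta B\ge6$, the groups with $s\ge4$ contain altogether at least $\delta N-3N/B\ge\delta N/2$ elements of $S$. By the Cauchy--Schwarz inequality, the sum of $s^2$ over these groups is at least $\delta^2NB/4$. Therefore, whatever happened earlier, round $m$ creates no edge inside $S$ with probability at most $\exp(-\delta^2N/128)$.

Multiplying over the $L$ rounds and using $\delta L\ge200\ln L$, we find that $S$ is independent with probability at most
$$\exp(-L\delta^2N/128)\le L^{-3\delta N/2}.$$
The number of choices for $S$ is at most $(e/\delta)^{\delta N}\le L^{\delta N}$, and the lemma follows. \hfill $\Box$
\medskip

By Lemmas~7 and~8 and Markov's inequality, for every large $L$ there is a labeling $w$ such that $G_w$ has at most $N/2$ cycles of length less than $g$, and its independence number is at most $200N\ln L/L$. Delete $N/2$ vertices, including at least one from each short cycle. We are left with an induced subgraph $G$ on $n=N/2$ vertices, whose girth is at least $g$.

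We have $\ln n=\Theta_g(L\ln L)$, so $L=\Theta_g(\log n/\log\log n)$. Consequently, the independence number of $G$ is $O_g(n(\log\log n)^2/\log n)$. Keeping only the chains of Lemma~4 that correspond to the vertices of $G$, we obtain Theorem~2. Doing the same with the curves of Lemma~6, we obtain Theorem~3. \hfill $\Box$

\section{Concluding remarks}

{\bf A.} By passing to subfamilies, Theorem~1 gives $\Omega(n\log n)$ touching pairs for every $n\ge2$. We have not improved the known upper bounds, and the gap remains large.
\medskip

\noindent{\bf Problem 9.} \emph{Does every precisely $1$-intersecting family of $n$ curves have at most $n^{1+o(1)}$ touching pairs? Is the right order of magnitude $n\log n$?}
\medskip

{\bf B.} The long sides of our curves can be extended to infinity without creating new intersections. In particular, one endpoint of every curve lies in the unbounded face of the arrangement. Thus, in the theorem of Gy\"orgyi, Hujter, and Kisfaludi-Bak~\cite{GHK18}, it is not enough to restrict the position of only one endpoint of each curve. Similarly, in the theorem of Ackerman and Keszegh~\cite{AK24}, one $x$-monotone arc cannot be replaced by two.
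\medskip

{\bf C.} Pach, Tardos, and T\'oth \cite[Conjecture 10]{PTT21} conjectured that for single-crossing polygonal \emph{$2$-chains}, the chromatic number of the disjointness graph is bounded by a function of its clique number. We were unable to decide this. If the conjecture is true, then the number of segments in Theorem~2 is optimal.

Our construction does not seem to adapt to this case. The hook of $Z_i$ has to start on the line $y=h_i(x)$ to the left of the origin, pass above the origin, and end on the parallel line through the origin. A single segment cannot do this. On the other hand, the perturbed chains in the proof of Lemma~6 consist of two $x$-monotone arcs. So any proof of the conjecture has to use more about the two pieces than their monotonicity.

\end{document}
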